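\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Order-Optimal Uniform Combinatorial Batch Codes\\ beyond Generalized Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A combinatorial batch code (CBC) places copies of $n$ items on $m$ servers so that every $k$ items can be read from $k$ different servers. It is $c$-uniform if every item has $c$ copies, and $n(m,c,k)$ denotes the largest number of items in such a code. For fixed $c$ and $k$, the order of growth of $n(m,c,k)$ has been known only when it is $m^c$, or when $c=2$ and $k$ is one of certain values up to $17$. The standard constructions for $c=2$ use generalized polygons, and at $k=18$ they would need a generalized heptagon, which does not exist.

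We determine the order of growth in the first case beyond this range, and in the first case with $c\geq 3$ to which the upper bound of Bujt\'as and Tuza applies:
\[
n(m,2,18)=\Theta(m^{7/6}),\qquad n(m,3,8)=\Theta(m^{5/2}).
\]
Both constructions are explicit. The first is a graph with $\Omega(m^{7/6})$ edges in which any two vertices are joined by at most two paths of length at most six. It also shows that the Tur\'an number of the theta graph with three paths of length six is $\Theta(m^{7/6})$.
\end{abstract}

\section{Introduction}

Ishai, Kushilevitz, Ostrovsky and Sahai~\cite{IKOS04} introduced batch codes as a tool for load balancing and private information retrieval. Such a code distributes a database among several servers so that any small batch of items can be recovered with little work at each server.

{\bf Combinatorial Batch Codes:}
Paterson, Stinson and Wei~\cite{PSW09} began the systematic study of batch codes that use replication only. An \emph{$(n,N,k,m)$-CBC} stores a total of $N$ copies of $n$ items on $m$ servers, so that every $k$ items can be obtained by taking at most one item from each server. The least possible $N$ is denoted by $N(n,k,m)$. Its exact value is known for $n\geq\binom{m}{k-2}$ and for several special families, among them the codes that Silberstein and G\'al obtained from block designs; see~\cite{SG16} and the references there.

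{\bf Uniform Combinatorial Batch Codes:}
A CBC is \emph{$c$-uniform} if every item has exactly $c$ copies. We write $n(m,c,k)$ for the largest $n$ for which a $c$-uniform $(n,cn,k,m)$-CBC exists. Throughout the paper $c$ and $k$ are fixed and $m$ grows. For $c\geq 2$ and $k\geq 2c+2$, the general bounds are
\begin{equation}
\label{eq:general}
\Omega\!\left(m^{c-1+\frac{c}{k-1}}\right)\leq n(m,c,k)\leq O\!\left(m^{c-1+1/\lfloor k/(c+1)\rfloor}\right).
\end{equation}
The lower bound comes from the deletion method~\cite{BES73,PSW09}, and for some parameters it can be raised by a power of $\log m$~\cite{ST20}. The upper bound is due to Bujt\'as and Tuza~\cite{BT15}. The two exponents never agree. For $k\geq 6$, the cases we know of in which the order of growth has been determined are listed below.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$c$ & $k$ & $n(m,c,k)$ & construction & references\\ \hline\hline
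$k-\lceil\log_2 k\rceil\leq c<k$ & $k\geq 6$ & $\Theta(m^c)$ & complete $c$-partite & \cite{BB14}\\ \hline
$2$ & $6,7,8$ & $\Theta(m^{3/2})$ & projective planes & \cite{BB14}\\ \hline
$2$ & $9,10,11$ & $\Theta(m^{4/3})$ & generalized quadrangles & \cite{BB14,BT15}\\ \hline
$2$ & $12$ & $\Theta(m^{5/4})$ & graphs of~\cite{VW19} & see Remark~\ref{rem:12}\\ \hline
$2$ & $15,16,17$ & $\Theta(m^{6/5})$ & generalized hexagons & \cite{BB14,BT15}\\ \hline
\end{tabular}
\end{center}

Silberstein and G\'al~\cite{SG16} pointed out that no bound tight up to a constant factor was known for any $k\geq 18$, even with two copies per item. The difficulty is the following. A graph of girth greater than $2k/3$ is a $2$-uniform CBC with batch size $k$, whose servers are the vertices and whose items are the edges~\cite{BB14}. To match~(\ref{eq:general}) at $k=18$ in this way, one needs graphs of girth at least $13$ with $\Omega(m^{7/6})$ edges. This is an open case of the girth conjecture of Erd\H{o}s. Thick finite generalized heptagons would supply such graphs, but they do not exist~\cite{FH64}. The best known graphs of this girth, due to Lazebnik, Ustimenko and Woldar~\cite{LUW95}, give $n(m,2,18)=\Omega(m^{9/8})$; see~\cite{MLW26} for the current bounds.

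For $c\geq 3$ we know of no published case in which $n(m,c,k)$ is determined with a non-integer exponent. The smallest case of~(\ref{eq:general}) is $c=3$, $k=8$, where the two exponents are $17/7$ and $5/2$.

{\bf Theta Graphs:}
The \emph{theta graph} $\theta_{\ell,p}$ consists of $p$ internally disjoint paths of length $\ell$ with the same two ends. Let $\ex(m,H)$ be the largest number of edges in a graph on $m$ vertices with no copy of $H$. Faudree and Simonovits~\cite{FS83} proved that $\ex(m,\theta_{\ell,p})=O(m^{1+1/\ell})$, and Conlon~\cite{Con19} showed that this is tight when $p$ is large in terms of $\ell$. Generalized polygons show that it is tight for all $p\geq2$ when $\ell\in\{2,3,5\}$. Verstra\"ete and Williford~\cite{VW19} proved that it is tight for $\theta_{4,3}$. To our knowledge, the order of $\ex(m,\theta_{\ell,3})$ was not known for any $\ell\geq 6$.

{\bf Our results:}
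We construct two families of codes that attain the upper bound in~(\ref{eq:general}) up to a constant factor:
\begin{itemize}
\item $2$-uniform codes with $k=18$, $m=(2+o(1))q^6$ and $n>q^7$, where $q$ is a power of $3$;
\item $3$-uniform codes with $k=8$, $m=3q^2$ and $n=q^5$, where $q$ is a power of $4$.
\end{itemize}
They yield
\[
n(m,2,18)=\Theta(m^{7/6}),\qquad
\ex(m,\theta_{6,p})=\Theta(m^{7/6})\ \text{ for all } p\geq 3,\qquad
n(m,3,8)=\Theta(m^{5/2}).
\]
The order of $\ex(m,\theta_{\ell,p})$ is therefore known for all $2\leq \ell\leq 6$ and $p\geq 2$, except for the cycles $C_8$ and $C_{12}$. For codes that need not be uniform, we deduce that the storage per item passes from $2$ to $3$ at $n=\Theta(m^{7/6})$ when $k=18$, and from $3$ to $4$ at $n=\Theta(m^{5/2})$ when $k=8$.

As in~\cite{VW19}, we allow cycles of the critical length and control the number of paths between two vertices. The graphs behind the first family are not new. They are the $\SL_2$ version of Morgenstern's concentrators~\cite{Mor95}, which depend on a polynomial $f$. The bound on their girth follows from the trace argument familiar from Ramanujan graphs~\cite{LPS88}. Our contribution is the choice of $f$ and the analysis of paths of length six. We show that three such paths with the same ends force a polynomial identity involving $f$. When $f$ is an Artin--Schreier cubic in characteristic three, the identity can hold only if $f$ has a root.

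The second family is defined by one equation in characteristic two. Its only delicate forbidden configuration would force a chosen non-cube to be a cube. The use of a non-residue to exclude a configuration goes back at least to Brown~\cite{Bro66}.

These results concern orders of growth for two particular pairs $(c,k)$. They do not determine $n(m,c,k)$ in general, and they do not settle any case of the girth conjecture.

Section~\ref{sec:prelim} recalls the results we use and reduces the $2$-uniform problem to a statement about paths. Sections~\ref{sec:two} and~\ref{sec:three} contain the two constructions. Section~\ref{sec:general} treats non-uniform codes.

\section{Preliminaries}
\label{sec:prelim}

We identify each item with the set of servers that store it. A $c$-uniform code is then a $c$-uniform hypergraph on the servers, possibly with repeated edges. Hall's theorem gives the following criterion~\cite{PSW09}.

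\begin{lemma}
\label{lm:hall}
A collection of sets of servers is a CBC with batch size $k$ if and only if, for every $r\leq k$, any $r$ members of the collection cover at least $r$ servers.
\end{lemma}

Adding a copy of an item, or adding an empty server, preserves this condition. In particular, $n(m,c,k)$ is nondecreasing in $m$, and in $c$ for $c\leq m$. We use two published upper bounds.

\begin{theorem}[Bujt\'as and Tuza~\cite{BT15}]
\label{thm:BT}
Let $c\geq 2$, $m\geq k\geq 2c+2$ and $\ell=\lfloor k/(c+1)\rfloor$. Then
\[
n(m,c,k)<\frac{2c^{1/\ell}}{c!}\,m^{c-1+1/\ell}+\frac{2}{(c-1)!}\,m^{c-1}.
\]
\end{theorem}

\begin{theorem}[Faudree and Simonovits~\cite{FS83}]
\label{thm:FS}
For fixed $\ell,p\geq 2$ we have $\ex(m,\theta_{\ell,p})=O(m^{1+1/\ell})$.
\end{theorem}

The next lemma treats the boundary case of the girth criterion of~\cite{BB14}.

\begin{lemma}
\label{lm:reduction}
A graph of girth at least $2\ell$ with no copy of $\theta_{\ell,3}$ is a $2$-uniform CBC with batch size $3\ell$.
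\end{lemma}

\begin{proof}
Suppose that $r\leq 3\ell$ edges cover fewer than $r$ vertices. The graph they form has a cycle space of dimension at least two, so it contains two distinct cycles. These cycles share an edge, because $r<4\ell$. Hence the second cycle contains a path that joins two distinct vertices of the first and is otherwise disjoint from it. We obtain three internally disjoint paths with the same ends, of lengths $\ell_1,\ell_2,\ell_3$. We have $\ell_i+\ell_j\geq 2\ell$ for $i\neq j$, and $\ell_1+\ell_2+\ell_3\leq 3\ell$. So all three lengths equal $\ell$, a contradiction. Now apply Lemma~\ref{lm:hall}.
\end{proof}

\begin{remark}
\label{rem:12}
For odd prime powers $q$, the graph of Verstra\"ete and Williford~\cite{VW19} has $q^4$ vertices and $(q^5-q^2)/2$ edges, and contains no $C_4$, $C_6$ or $\theta_{4,3}$ (see also~\cite[Section~4.8]{LW25}). Apply Lemma~\ref{lm:reduction} to a bipartite subgraph with at least half of the edges. Together with Theorem~\ref{thm:BT}, this gives $n(m,2,12)=\Theta(m^{5/4})$.
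\end{remark}

\section{Construction of $2$-Uniform CBCs from Coset Graphs}
\label{sec:two}

Let $q$ be a power of $3$. The additive map $x\mapsto x^3-x$ on $\F_q$ has a nontrivial kernel, so some $\eta\in\F_q$ lies outside its image. The polynomial
\[
f(s)=s^3-s-\eta
\]
has no root in $\F_q$ and is therefore irreducible. Since the characteristic is three, for every $s_0\in\F_q$ we have
\begin{equation}
\label{eq:shift}
f=(s-s_0)^3-(s-s_0)+f(s_0),\qquad f(s_0)\neq 0 .
\end{equation}

Consider the following subgroups of $\SL_2(\F_q[s])$:
\[
A=\SL_2(\F_q),\qquad
B=\left\{\begin{pmatrix}\lambda&u\\0&\lambda^{-1}\end{pmatrix}:\ \lambda\in\F_q^*,\ u\in\F_q[s],\ \deg u\leq 1\right\},\qquad
T=A\cap B .
\]
Let $G=\SL_2(\F_q[s]/(f))\cong \SL_2(\F_{q^3})$. Reduction modulo $f$ is injective on $A\cup B$, so we may also regard $A$ and $B$ as subgroups of $G$ with intersection $T$. Cosets are always taken in $G$. Thus, for $g,g'\in\SL_2(\F_q[s])$, the equality $gA=g'A$ means that $ga\equiv g'\pmod f$ for some $a\in A$.

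\medskip
\textbf{Construction I:}
Let $\Gamma_q$ be the bipartite graph whose vertices are the left cosets of $A$ and of $B$ in $G$, where a coset of $A$ and a coset of $B$ are adjacent if they intersect. The code $\cC_2(q)$ has the vertices of $\Gamma_q$ as its servers and the edges of $\Gamma_q$ as its items.
\medskip

Two adjacent cosets intersect in a single coset of $T$, so the edges correspond to the cosets of $T$. We have $|G|=q^3(q^6-1)$, $|A|=q(q^2-1)$, $|B|=q^2(q-1)$ and $|T|=q(q-1)$. The numbers of servers and items are therefore
\begin{equation}
\label{eq:params}
m_q=\frac{q^2(q^6-1)}{q^2-1}+\frac{q(q^6-1)}{q-1}\leq 3q^6,
\qquad
n_q=\frac{q^2(q^6-1)}{q-1}>q^7 .
\end{equation}

\begin{example}
For $q=3$ we may take $f=s^3-s-1$. The graph $\Gamma_3$ has $819$ vertices of degree $4$ and $1092$ vertices of degree $3$. By Theorem~\ref{thm:two} below, $\cC_2(3)$ is a $(3276,6552,18,1911)$-CBC.
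\end{example}

Put $A^*=A\setminus T$ and $B^*=B\setminus T$. A \emph{$j$-word} is a product
\[
b_1a_1b_2\cdots a_{j-1}b_j\in\SL_2(\F_q[s]),\qquad a_i\in A^*,\ b_i\in B^* .
\]
Entries of words are polynomials and are not reduced modulo $f$. We begin with four observations.

\begin{itemize}
\item (O1) Left multiplication by $G$ preserves $\Gamma_q$ and is transitive on its edges.

\item (O2) The neighbors of $gA$ are the cosets $gaB$ with $a\in A$, and $gaB=ga'B$ if and only if $a^{-1}a'\in T$. The same holds with $A$ and $B$ interchanged. Hence a path or cycle of length $2j$ starting at $A$ has the form
\[
A,\ xB,\ xb_1A,\ xb_1a_1B,\ \ldots,\ xwB,\ xwA,
\]
where $x\in A$ and $w$ is a $j$-word. A path of length six starting at $B$ has the form
\[
B,\ xA,\ \ldots,\ xvA,\ xvB,
\]
where $x\in B$ and $v=awa'$ for some $2$-word $w$ and $a,a'\in A^*$.

\item (O3) A matrix $a\in A$ lies in $A^*$ if and only if $a_{21}\neq 0$. For $a,a'\in A$, we have $a^{-1}a'\in T$ if and only if the first columns of $a$ and $a'$ are proportional.

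\item (O4) For $b\in B$, let $\tau(b)$ be the coefficient of $s$ in $b_{11}b_{12}$. For $b,b'\in B$, we have $b^{-1}b'\in T$ if and only if $\tau(b)=\tau(b')$. In particular, $b\in B^*$ if and only if $\deg b_{12}=1$.
\end{itemize}

The following degree count is the usual one behind the amalgam structure of $\SL_2(\F_q[s])$; see~\cite[Chapter~II]{Ser80}. We give the zero polynomial degree $-1$.

\begin{lemma}
\label{lm:degrees}
The entries of a $j$-word $w$ have degrees
$\left(\begin{smallmatrix} j-1& j\\ j-2& j-1\end{smallmatrix}\right)$.
If $a\in A^*$, then the two entries in the first column of $wa$ have degrees $j$ and $j-1$, and those in the second column have degrees at most $j$ and $j-1$.
\end{lemma}

\begin{proof}
The first statement holds for $j=1$ by (O4). For each $j$ it implies the second, because $a_{21}\neq 0$. Now multiply $wa$ on the right by $b\in B^*$. The first column is multiplied by a nonzero constant. The new second column is $b_{12}$ times the old first column, plus a constant multiple of the old second column. Its entries thus have degrees $j+1$ and $j$, which proves the first statement for $j+1$.
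\end{proof}

\begin{lemma}
\label{lm:girth}
The girth of $\Gamma_q$ is at least $12$.
\end{lemma}

\begin{proof}
Take a cycle of length $2j$. By (O1) and (O2), we may assume that it is $A,B,\ldots,wB,wA=A$ for a $j$-word $w$. Then $wa\equiv I\pmod f$ for some $a\in A$. The vertex $wB=a^{-1}B$ differs from $B$, so $a\in A^*$. By Lemma~\ref{lm:degrees}, the trace of $wa$ has degree exactly $j$. On the other hand, $\det(wa)=1$ gives
\[
2-\tr(wa)=\det(wa-I),
\]
and the right-hand side is divisible by $f^2$. Hence $j\geq 6$.
\end{proof}

By Lemma~\ref{lm:girth}, two distinct paths of length six with the same ends have different second vertices and different penultimate vertices. Otherwise their union would contain a cycle of length at most ten. The two ends of such a path lie on the same side of $\Gamma_q$, and we treat the two sides separately.

\begin{lemma}
\label{lm:AA}
Two cosets of $A$ are joined by at most two paths of length six.
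\end{lemma}

\begin{proof}
Suppose that $\pi_0,\pi_1,\pi_2$ are three such paths. By (O1), we may assume that they start at $A$ and that the second vertex of $\pi_0$ is $B$. By (O2), the path $\pi_i$ is $A,x_iB,\ldots,x_iw_iB,x_iw_iA$, where $w_i$ is a $3$-word, $x_i\in A$ and $x_0=I$. The paths have the same end, so there are $y_i\in A$, with $y_0=I$, such that
\[
g_i:=x_iw_iy_i\equiv w_0\pmod f .
\]
The second vertices $x_iB$ are distinct, and so are the penultimate vertices $x_iw_iB=w_0y_i^{-1}B$. Thus $x_1,x_2,y_1,y_2\in A^*$, and the first columns of $x_1$ and $x_2$ are not proportional.

Write
\[
w_0=\begin{pmatrix}P&Q\\ C&D\end{pmatrix},\qquad \deg Q=3,\quad \deg P=\deg D=2,\quad \deg C=1 .
\]
The entries of $g_i$ have degree at most three. Let $M_i$ be the matrix of their coefficients of $s^3$. By Lemma~\ref{lm:degrees}, $M_i$ is a nonzero multiple of the product of the first column of $x_i$ and the second row of $y_i$. Hence
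\[
M_0=\begin{pmatrix}0&\lambda\\0&0\end{pmatrix},\qquad
M_i=\nu_i\begin{pmatrix}\xi_i&\xi_i\zeta_i\\ 1&\zeta_i\end{pmatrix}\quad (i=1,2),
\]
with all parameters in $\F_q$, $\lambda\nu_1\nu_2\neq 0$ and $\xi_1\neq\xi_2$.

The matrices $g_i-fM_i$ have entries of degree at most two and are congruent modulo $f$. So they are all equal to
\[
h=\begin{pmatrix}P&Q-\lambda f\\ C&D\end{pmatrix}.
\]
Put $\langle X,Y\rangle=X_{11}Y_{22}+X_{22}Y_{11}-X_{12}Y_{21}-X_{21}Y_{12}$. Since $\det M_i=0$, we have
\[
1=\det(h+fM_i)=\det h+f\,\langle h,M_i\rangle\qquad(i=0,1,2).
\]
It follows that $\langle h,M_i\rangle=\langle h,M_0\rangle=-\lambda C$, that is,
\begin{equation}
\label{eq:relA}
Q-\lambda f=\zeta_iP+\xi_iD+\left(\lambda/\nu_i-\xi_i\zeta_i\right)C\qquad (i=1,2).
\end{equation}
Subtract these two equations. As $\xi_1\neq\xi_2$, the polynomial $D$ is an $\F_q$-linear combination of $P$ and $C$. By~(\ref{eq:relA}), so is $Q-\lambda f$. Substituting into $PD-QC=1$ gives
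\begin{equation}
\label{eq:form}
1+\lambda fC=\mu P^2+\mu'PC+\mu''C^2
\end{equation}
for some $\mu,\mu',\mu''\in\F_q$.

Write $C=\gamma z$, where $\gamma\neq 0$ and $z=s-s_0$ with $s_0\in\F_q$. Evaluating~(\ref{eq:form}) at $s_0$ gives $\mu P(s_0)^2=1$. We may therefore complete the square and write the right-hand side of~(\ref{eq:form}) as $U^2+\rho z^2$, where $\rho\in\F_q$ and $U$ is $P/P(s_0)$ plus a constant multiple of $z$. Thus $U=1+u_1z+u_2z^2$ with $u_2\neq 0$. Using~(\ref{eq:shift}), equation~(\ref{eq:form}) becomes
\[
1+\lambda\gamma\left(z^4-z^2+f(s_0)z\right)=(1+u_1z+u_2z^2)^2+\rho z^2 .
\]
The coefficients of $z^3$ give $2u_1u_2=0$, so $u_1=0$. The coefficients of $z$ then give $\lambda\gamma f(s_0)=0$, contrary to~(\ref{eq:shift}).
\end{proof}

\begin{lemma}
\label{lm:BB}
Two cosets of $B$ are joined by at most two paths of length six.
\end{lemma}

\begin{proof}
We first examine a product $v=awa'$, where $w$ is a $2$-word and $a,a'\in A^*$. Its entries have degree at most two. By Lemma~\ref{lm:degrees}, the entries $z_1,z_2$ in the first column of $wa'$ have degrees $2$ and $1$. We have $v_{11}=a_{11}z_1+a_{12}z_2$ and $v_{21}=a_{21}z_1+a_{22}z_2$, and hence $a_{21}v_{11}-a_{11}v_{21}=-z_2$. Since $a_{21}\neq 0$, it follows that
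\begin{equation}
\label{eq:remainder}
\deg v_{21}=2,\quad\text{and the remainder of $v_{11}$ modulo $v_{21}$ has degree exactly $1$.}
\end{equation}

Suppose now that $\pi_0,\pi_1,\pi_2$ are three paths of length six between two cosets of $B$. By (O1) and (O2), we may assume that $\pi_i$ is $B,x_iA,\ldots,x_iv_iA,x_iv_iB$, where $v_i$ is a product as above, $x_i\in B$ and $x_0=I$. Choose $y_i\in B$, with $y_0=I$, such that
\[
g_i:=x_iv_iy_i\equiv v_0=:\begin{pmatrix}P&Q\\ C&D\end{pmatrix}\pmod f .
\]
The second vertices $x_iA$ are distinct, and so are the penultimate vertices $v_0y_i^{-1}A$. By (O4), the three values $\tau(x_i)$ are distinct, and so are the three values $\tau(y_i^{-1})$. Both values are zero for $i=0$.

Fix $i$, and let $(\lambda,u)$ and $(\lambda',u')$ be the first rows of $x_i$ and $y_i$. Direct multiplication gives
\[
(g_i)_{21}=\frac{\lambda'}{\lambda}(v_i)_{21},\qquad
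(g_i)_{11}=\lambda\lambda'(v_i)_{11}+\lambda u\,(g_i)_{21},\qquad
(g_i)_{22}=\frac{(v_i)_{22}}{\lambda\lambda'}+\frac{u'}{\lambda'}\,(g_i)_{21}.
\]
The entry $(g_i)_{21}$ has degree two and is congruent to $C$ modulo $f$, so it equals $C$. The two diagonal entries have degree at most three. If $\gamma$ is the leading coefficient of $C$, their coefficients of $s^3$ are
\[
\alpha_i=\gamma\,\tau(x_i),\qquad \delta_i=-\gamma\,\tau(y_i^{-1}).
\]
Therefore $(g_i)_{11}=P+\alpha_if$ and $(g_i)_{22}=D+\delta_if$. Moreover, $\alpha_1,\alpha_2,\delta_1,\delta_2$ are nonzero, and $\delta_1\neq\delta_2$.

In the rest of the proof all congruences are modulo $C$. The determinants of $g_0$ and $g_i$ give
\[
PD\equiv 1\equiv(P+\alpha_if)(D+\delta_if).
\]
The irreducible cubic $f$ is coprime to the quadratic $C$, so we may cancel a factor $f$ and obtain
\begin{equation}
\label{eq:relB}
f\equiv-P/\alpha_i-D/\delta_i\qquad(i=1,2).
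\end{equation}
Subtract these two congruences. As $\delta_1\neq\delta_2$, we get $D\equiv\mu P$ for some $\mu\in\F_q$. Then $\mu P^2\equiv 1$, and~(\ref{eq:relB}) gives $f\equiv\kappa P$ for some $\kappa\in\F_q$.

By~(\ref{eq:remainder}), $P\equiv\beta z$, where $\beta\in\F_q^*$ and $z=s-s_0$ with $s_0\in\F_q$. Hence $z^2\equiv d$ for the constant $d=1/(\mu\beta^2)$. Using~(\ref{eq:shift}), we find
\[
\kappa\beta z\equiv f=z^3-z+f(s_0)\equiv(d-1)z+f(s_0).
\]
The two ends of this chain have degree less than $\deg C$, so they are equal. Thus $f(s_0)=0$, contrary to~(\ref{eq:shift}).
\end{proof}

We can now determine the batch size of the code.

\begin{theorem}
\label{thm:two}
Any two distinct vertices of $\Gamma_q$ are joined by at most two paths of length at most six. The code $\cC_2(q)$ is a $2$-uniform $(n_q,2n_q,18,m_q)$-CBC.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:girth}, if two vertices are joined by a path of length at most five, then no other path of length at most six joins them. Paths of length six are covered by Lemmas~\ref{lm:AA} and~\ref{lm:BB}. In particular, $\Gamma_q$ has girth at least $12$ and contains no $\theta_{6,3}$, so Lemma~\ref{lm:reduction} applies with $\ell=6$.
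\end{proof}

The next theorem shows that $\cC_2(q)$ is optimal up to a constant factor.

\begin{theorem}
\label{thm:two-opt}
We have $n(m,2,18)=\Theta(m^{7/6})$. For every fixed $p\geq 3$ we have $\ex(m,\theta_{6,p})=\Theta(m^{7/6})$.
\end{theorem}

\begin{proof}
The upper bounds are Theorems~\ref{thm:BT} and~\ref{thm:FS}. For $m\geq 3^7$, let $q$ be the largest power of $3$ with $3q^6\leq m$, so that $q>\frac13(m/3)^{1/6}$. By~(\ref{eq:params}), we can add isolated vertices to $\Gamma_q$ to obtain a graph with $m$ vertices and more than $q^7=\Omega(m^{7/6})$ edges. Theorem~\ref{thm:two} then gives both lower bounds.
\end{proof}

\section{Construction of $3$-Uniform CBCs from a Cubic Non-Residue}
\label{sec:three}

Let $q$ be a power of $4$. Since $3$ divides $q-1$, we can fix $\kappa\in\F_q^*$ that is not a cube.

\medskip
\textbf{Construction II:}
The servers form three disjoint copies $X,Y,Z$ of $\F_q^2$. The items are the triples consisting of $(x,\alpha)\in X$, $(y,\beta)\in Y$ and $(z,\gamma)\in Z$ such that
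\begin{equation}
\label{eq:triple}
\alpha+\beta+\gamma=xy^2+yz^2+\kappa zx^2 .
\end{equation}
We denote this code by $\cC_3(q)$. It has $3q^2$ servers and $q^5$ items.
\medskip

The \emph{link} of a server is the bipartite graph of the pairs that form an item with it. We will use one observation, which is immediate from~(\ref{eq:triple}).
\begin{itemize}
\item (O5) If two distinct items share two servers, then their remaining servers have different first coordinates.
\end{itemize}
Below, $X_i=(x_i,\alpha_i)$, $Y_i=(y_i,\beta_i)$ and $Z_i=(z_i,\gamma_i)$, for $i=0,1$, denote two distinct servers from each part. We put
\[
u=x_0+x_1,\qquad v=y_0+y_1,\qquad w=z_0+z_1 .
\]
Recall that squaring is additive in $\F_q$.

\begin{lemma}
\label{lm:links}
No link in $\cC_3(q)$ contains a cycle of length four.
\end{lemma}

\begin{proof}
Suppose that the link of a server in $Z$ contains all four pairs $X_iY_j$. By (O5), $u$ and $v$ are nonzero. Adding the four equations~(\ref{eq:triple}) gives $uv^2=0$, a contradiction. For a server in $X$ or in $Y$, the same argument gives $vw^2=0$ or $\kappa wu^2=0$, respectively.
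\end{proof}

A \emph{hexagon} is a set of six items $X_iY_jZ_l$, where $ijl$ runs over all binary strings other than $000$ and $111$. This notion is symmetric in the three parts.

\begin{lemma}
\label{lm:hexagon}
The code $\cC_3(q)$ contains no hexagon.
\end{lemma}

\begin{proof}
Suppose that it does. Applying (O5) to the pairs of items $\{001,101\}$, $\{001,011\}$ and $\{010,011\}$ shows that $uvw\neq 0$. Adding~(\ref{eq:triple}) over the items $001,101,010,110$ gives $uv^2=\kappa wu^2$. Adding it over $001,011,100,110$ gives $uv^2=vw^2$. Therefore
\[
(uv^2)^3=(uv^2)(vw^2)(\kappa wu^2)=\kappa\,(uvw)^3 .
\]
So $\kappa$ is a cube, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:three}
The code $\cC_3(q)$ is a $3$-uniform $(q^5,3q^5,8,3q^2)$-CBC.
\end{theorem}

\begin{proof}
Suppose that a set $R$ of $r\leq 8$ items covers fewer than $r$ servers. Let $n_1\leq n_2\leq n_3$ be the numbers of servers it covers in the three parts, so that $n_1+n_2+n_3\leq r-1\leq 7$.

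\textbf{Case $n_1=1$.} The items of $R$ give $r$ edges of one link, on at most $r-2\leq 6$ vertices. A bipartite graph on at most six vertices with no $4$-cycle has at most one cycle, since a $6$-cycle with a chord contains a $4$-cycle. Such a graph has no more edges than vertices. This contradicts Lemma~\ref{lm:links}.

\textbf{Case $n_1\geq 2$.} Then $n_1=n_2=2$, $n_3\in\{2,3\}$ and $r\geq n_3+5$. View the pairs of covered servers from the first two parts as the cells of a $2\times 2$ array. By Lemma~\ref{lm:links}, each server of the third part forms an item with at most three cells. Hence $n_3=3$ and $r=8$, and two servers of the third part form items with exactly three cells each.

Each of these two servers misses one cell. If the missed cells lie in the same row, then both servers use the whole of the other row, and the link of the server that indexes that row contains a $4$-cycle. The same applies to columns. So the missed cells are diagonally opposite, and the six items form a hexagon. This contradicts Lemma~\ref{lm:hexagon}.

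The theorem now follows from Lemma~\ref{lm:hall}.
\end{proof}

\begin{theorem}
\label{thm:three-opt}
We have $n(m,3,8)=\Theta(m^{5/2})$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:BT} with $c=3$ and $\ell=2$. For the lower bound, let $m\geq 48$ and let $q$ be the largest power of $4$ with $3q^2\leq m$. Theorem~\ref{thm:three} gives $n(m,3,8)\geq q^5=\Omega(m^{5/2})$.
\end{proof}

\begin{remark}
The two constructions also determine two cases of the problem of Brown, Erd\H{o}s and S\'os~\cite{BES73}. The largest size of a graph on $m$ vertices with no $18$ edges on $17$ vertices is $\Theta(m^{7/6})$. The largest size of a triple system on $m$ points with no $8$ triples on $7$ points is $\Theta(m^{5/2})$. The upper bounds follow from Theorem~\ref{thm:FS}, applied to $\theta_{6,3}$ in the graph and to $\theta_{2,4}$ in each link.
\end{remark}

\section{Non-Uniform Combinatorial Batch Codes}
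\label{sec:general}

The same orders of growth govern codes in which different items may have different numbers of copies. For a real number $\rho\geq 1$, let $n^*(m,\rho,k)$ be the largest $n$ with $N(n,k,m)\leq\rho n$. This is the largest database that $m$ servers can hold at rate $n/N\geq 1/\rho$.

\begin{corollary}
For every fixed $\rho$ with $2\leq\rho<3$ we have $n^*(m,\rho,18)=\Theta(m^{7/6})$. For every fixed $\rho$ with $3\leq\rho<4$ we have $n^*(m,\rho,8)=\Theta(m^{5/2})$.
\end{corollary}

\begin{proof}
Let $c=\lfloor\rho\rfloor$. Uniform codes show that $n^*(m,\rho,k)\geq n(m,c,k)$. Conversely, take an $(n,N,k,m)$-CBC with $N\leq\rho n$. Its items with at most $c$ copies can be given additional copies so as to form a $c$-uniform CBC. Hence there are at most $n(m,c,k)$ such items. Each of them has at least one copy, and every other item has at least $c+1$. Therefore
\[
\rho n\geq N\geq(c+1)n-c\cdot n(m,c,k),
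\]
which gives $n\leq c\cdot n(m,c,k)/(c+1-\rho)$. Theorems~\ref{thm:two-opt} and~\ref{thm:three-opt} complete the proof.
\end{proof}

\end{document}
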